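\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{On natural systems on a sphere of revolution\\ with a polynomial integral of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a particle on $S^2$ with a metric of revolution whose geodesics are not all
closed, and with an arbitrary smooth potential. An additional integral of degree
$n\ge2$ in the momenta is shown to force the potential to be a trigonometric
polynomial of degree at most $n-2$ in the longitude. For $n\le4$ all such systems are
found. Apart from the symmetric potentials, they are the Goryachev--Chaplygin top, the
Kovalevskaya--Chaplygin top, one family with a cubic integral and one family with a
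quartic integral.
\end{abstract}

\section{Introduction}

A point of $T^*S^2$ is described by a unit vector $x=(x_1,x_2,x_3)$ and an angular
momentum $J=(J_1,J_2,J_3)$ with $(x,J)=0$. These variables obey the Lie--Poisson
brackets of $e(3)$, and we write $J^2=J_1^2+J_2^2+J_3^2$. Let $H=K+V$, where $K$ is the
kinetic energy of a smooth Riemannian metric and $V$ is a smooth function on the
sphere. By an \emph{additional integral} we mean a smooth integral which is polynomial
in the momenta and is not a polynomial in $H$.

The classical systems with additional integrals of degree three and four are the
Goryachev--Chaplygin and Kovalevskaya--Chaplygin tops
\begin{align}
H&=J_1^2+J_2^2+4J_3^2+cx_1,\label{GC}\\
H&=J_1^2+J_2^2+2J_3^2+c_1x_1+c_2x_2+c_3(x_1^2-x_2^2).\label{KC}
\end{align}
In both cases the metric is a metric of revolution, $\{K,J_3\}=0$, and the potential
breaks this symmetry.

Tsiganov \cite{Ts1} generalized (\ref{GC}) by an ansatz with the potential
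$m(x_3)x_1+g(x_3)$. He reduced the existence of a cubic integral to an ordinary
differential equation of fourth order and found five solutions, one of which is the
Dullin--Matveev system \cite{DM}. Selivanova \cite{Se1} had obtained systems of this
type in implicit form. The general solution for such potentials is due to Yehia
\cite{Ye1} and Valent \cite{Va1}; see also \cite{Ye3}. Quartic integrals were
constructed in \cite{Se2,HS,Ts2,Ye2,YE,Va2}, for potentials with one or two harmonics in
the longitude. In these constructions the form of the potential is prescribed, so they
do not tell whether other integrable potentials exist. The classification is posed as
an open problem in \cite[Section 3.1]{BMMT}.

In this paper nothing is assumed about the form of the potential or of the integral.
Our standing assumption is that
\begin{quote}
\emph{$K$ is the kinetic energy of a smooth metric of revolution on $S^2$ which has at
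least one non-closed geodesic.}
\end{quote}
Among metrics of revolution this excludes only the Zoll metrics. In the next section we
bound the number of harmonics of $V$ for integrals of any degree. In Sections 3 and 4 we
classify the systems with cubic and quartic integrals. No novelty is claimed for the
Hamiltonians in the resulting lists. What is new is the bound and the completeness of
the lists.

\section{Harmonics of the potential}

Outside the poles there are conformal coordinates $t\in\mathbb R$, $\vp\bmod2\pi$ in which
\[
K=\frac{p_t^2+p^2}{\lambda(t)},\qquad p=p_\vp,\qquad
U:=\lambda V=\sum_kW_k(t)e^{ik\vp},\qquad W_{-k}=\overline{W_k}.
\]
A prime denotes the derivative in $t$. Put $r=e^{-|t|}$. Near either pole
$z=re^{i\vp}$ is a smooth chart, and therefore
\begin{equation}\label{poles}
\lambda=\lambda^\pm r^2+O(r^4),\quad\lambda^\pm>0,\qquad W_k=O(r^{|k|+2})
\qquad(t\to\pm\infty).
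\end{equation}
These estimates may be differentiated in $t$. After a change of time, the motion on the
level $H=E$ is given by
\begin{equation}\label{flow}
\dot t=p_t,\quad\dot\vp=p,\quad\dot p_t=\tfrac12(E\lambda'-U_t),\quad
\dot p=-\tfrac12U_\vp,\qquad p_t^2+p^2=E\lambda-U.
\end{equation}
This is the usual setting of the direct search for integrals \cite{Ha,Ye1}. A magnetic
field adds the terms $-\Omega p$ and $\Omega p_t$ to $\dot p_t$ and $\dot p$, where
$\Omega\,dt\wedge d\vp$ is a smooth form on the sphere.

\begin{theorem}\label{T1}
If $H$ has an additional integral of degree $n$, then $W_k=0$ for all
$k>\max(n-2,0)$. If such an integral exists in the presence of a magnetic field, then
$\Omega$ and $V$ are trigonometric polynomials in $\vp$ of degrees at most $n-1$ and
$2n-2$.
\end{theorem}

The tops (\ref{GC}) and (\ref{KC}) attain the first bound. The second statement covers
the symplectic leaves $(x,J)\ne0$. The standing assumption cannot be dropped, since on
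the round sphere every potential $V(x_1)$ has the integral $J_1$.

We need three lemmas. Let $D$ be the derivative along (\ref{flow}) with $U=0$, so that
$DK=Dp=0$. The $k$-th harmonic of a polynomial in the momenta has a unique expression
$G=(A+Bp_t)e^{ik\vp}$, where $A,B$ are polynomials in $K,p$ with coefficients depending
on $t$. One has
\begin{equation}\label{D}
e^{-ik\vp}DG=(A'+ikpB)\,p_t+(\lambda K-p^2)B'+\tfrac12\lambda'KB+ikpA.
\end{equation}

\begin{lemma}\label{L1}
Every polynomial integral of the geodesic flow is a polynomial in $K$ and $p$ with
constant coefficients.
\end{lemma}

\begin{proof}
It suffices to consider one homogeneous harmonic $G$. If $k=0$, then by (\ref{D}) both
$A$ and $(\lambda K-p^2)B^2$ are independent of $t$. The latter polynomial is divisible
by $\lambda K-p^2$ for infinitely many values of $\lambda$, so $B=0$.

Suppose that $k\ne0$ and $G\ne0$. Then $|G|^2$ is a non-zero polynomial in $K,p$
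(compare \cite[Proposition 1]{DMPS}). Hence on the level $K=1$ the function $G$ vanishes
only for a finite set of values of $p$. This set contains the critical values of
$\sqrt\lambda$, because $G$ must vanish on a geodesic parallel. For all other $p>0$ a
geodesic oscillates in a component of $\{\lambda>p^2\}$. Conservation of $G$ shows that
the increment $\Theta=2\int p\,(\lambda-p^2)^{-1/2}dt$ of $\vp$ over one oscillation
lies in $(2\pi/k)\mathbb Z$.

Now take any $p_0>0$ and any component $I$ of $\{\lambda>p_0^2\}$. For $p$ slightly
larger than $p_0$, the increment $\Theta$ in the component containing a fixed point of
$I$ is continuous in $p$, hence constant. By Fatou's lemma the integral over $I$
converges at $p=p_0$, so $\lambda'\ne0$ at the ends of $I$. Then $\Theta$ is continuous
at $p_0$ as well, and the corresponding geodesics are closed. Meridians and geodesic
parallels are also closed. This contradicts the standing assumption.
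\end{proof}

\begin{lemma}\label{L2}
Let $\kappa\in\mathbb C$, $k\ge1$ and $\sigma=1-\kappa\lambda$. If
$\sigma A''+\frac12\sigma'A'=k^2A$ on $\mathbb R$ and $A=o(r^{-k})$ at both poles, then
$A=0$.
\end{lemma}

\begin{proof}
Near a pole the solutions are combinations of $e^{\pm ks}$ with
$s=\int dt/\sqrt\sigma=t+O(1)$. So $A$ and $A'$ tend to zero at both poles, and the
first integral $\sigma A'^2-k^2A^2$ vanishes. On a component of $\{A\ne0\}$ we have
$\sigma(A'/A)^2=k^2$, and $|A|$ tends to zero at both ends. At a maximum of $|A|$ the
ratio $A'/A$ is imaginary, so $\sigma<0$ there. Thus $\kappa$ is real and $\sigma<0$ on
the whole component. Then $A'/A$ is imaginary throughout and $|A|$ is constant, which is
impossible.
\end{proof}

\begin{lemma}\label{L3}
Let $G$ be the $k$-th harmonic of a smooth function on $T^*S^2$ which is a homogeneous
polynomial of degree $m<k$ in the momenta. If a non-zero polynomial $N(K,p)$,
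homogeneous in the momenta, divides $DG$, then it divides $G$.
\end{lemma}

\begin{proof}
Near a pole, the coefficient of $p_z^{m-j}p_{\bar z}^j$ in $G$ is a smooth function
with the single harmonic $k+m-2j>0$. It is therefore $z^{k+m-2j}$ times a bounded
function of $r$. Hence
\begin{equation}\label{class}
G=z^{k-m}h(\xi,\eta),\qquad\xi=z^2p_z,\quad\eta=p_{\bar z},
\end{equation}
where $h$ is a form of degree $m$ whose coefficients are bounded functions of $r$. The
irreducible factors of $N$ are $p$ and $K-\kappa p^2$ with $\kappa\in\mathbb C$, and
\[
p=iz^{-1}(\xi-r^2\eta),\qquad K=4(r^2/\lambda)\,z^{-2}\xi\eta .
\]
Division by any of these factors preserves the form (\ref{class}) and lowers $m$. Since
$D$ commutes with multiplication by them, it suffices to treat an irreducible $N$.

Let $N=p$. Then $G$ is constant along each meridian. On a meridian $\xi$ and $\eta$ are
bounded, so $G\to0$ at the pole by (\ref{class}). Thus $G=0$ for $p=0$.

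Let $N=K-\kappa p^2$, and put $K=\kappa$, $p=1$ in (\ref{D}). We get $B=iA'/k$, and $A$
satisfies the equation of Lemma \ref{L2}. By (\ref{class}), the coefficients of $G$ as a
form in $p_t,p$ are $O(r^{k-2m})=o(r^{-k})$, and the same holds for $A$. So $A=B=0$ at
$K=\kappa$, $p=1$. By homogeneity $N$ divides $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The leading part of the integral $F$ is an integral of the geodesic flow, so by Lemma
\ref{L1} it is a polynomial $P(K,p)$. Subtracting a polynomial in $H$, and lowering $n$
if necessary, we may assume that $P_p=\partial P/\partial p\ne0$.

Without a magnetic field the even and odd parts of $F$ are conserved separately. So we
may write $F=P(H,p)+G+\dots$, where $G$ is smooth and homogeneous of degree $n-2$. The
terms of degree $n-1$ in $\dot F=0$ give, for the $k$-th harmonic of $G$,
\begin{equation}\label{first}
DG_k=\tfrac{ik}2\,W_k\,e^{ik\vp}\,P_p(K,p).
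\end{equation}
If $k>\max(n-2,0)$, Lemma \ref{L3} shows that $P_p$ divides $G_k$. As $P_p$ has degree
$n-1$, we get $G_k=0$ and $W_k=0$.

With a magnetic field, write $F=P(H,p)+\widetilde G+G+\dots$ with $\widetilde G$ of
degree $n-1$. The terms of degree $n$ give $D\widetilde G=-P_p\,\Omega\,p_t$. For $k>n-1$
Lemma \ref{L3} yields $\widetilde G_k=g(t)e^{ik\vp}P_p$, and so
$g'p_t+ikgp=-\Omega_kp_t$. Hence $\widetilde G_k=0$ and $\Omega_k=0$. The terms of
degree $n-1$ now contain the extra summand
$\Omega(p_t\partial_p-p\,\partial_{p_t})\widetilde G$, which has no harmonics above
$2n-2$. For $k>2n-2$ equation (\ref{first}) is unchanged, and $W_k=0$.
\end{proof}

From now on there is no magnetic field. Hamiltonians are identified if they differ by a
diffeomorphism of the sphere, a positive factor and an additive constant.

\section{Systems with a cubic integral}

\begin{theorem}\label{T2}
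The Hamiltonian $H$ has an additional integral of degree at most three if and only if
$V$ is independent of $\vp$, or $H$ is the top (\ref{GC}), or
\begin{equation}\label{H3}
H=\frac1{1+\delta x_3}\left[\nu J^2+\Bigl(\ve x_3+\frac{\ve^2(1-x_3^2)}{4\nu}\Bigr)J_3^2
+c\sqrt\nu\,x_1+d\,x_3\right],
\end{equation}
where $\nu=1+\ve x_3$, $|\ve|<1$, $|\delta|<1$ and $c,d\in\mathbb R$. The integral for
(\ref{H3}) is
\begin{equation}\label{F3}
F=\ve J_3^3+(d-\delta H)J_3+c\Bigl(\sqrt\nu\,J_1+\frac{\ve x_1J_3}{2\sqrt\nu}\Bigr).
\end{equation}
\end{theorem}

The family (\ref{H3}) is the smooth part of the Yehia--Valent family, in rational
coordinates. At $\delta=\ve\ne0$ it is the Dullin--Matveev system, the fourth
Hamiltonian of \cite{Ts1}. The second, third and fifth Hamiltonians of \cite{Ts1} have
singular potentials.

\begin{proof}
Let $V$ depend on $\vp$. By Theorem \ref{T1} and its proof we may assume that
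\[
U=U_0(t)+\operatorname{Re}(We^{i\vp}),\quad W\not\equiv0,\qquad
F=\alpha p^3+\beta pH+ap+bp_t,
\]
where $(\alpha,\beta)\ne(0,0)$ and $a,b$ contain only the harmonics $0,\pm1$. By
(\ref{flow}), $\dot F=0$ is equivalent to
\begin{gather*}
a_t+b_\vp=0,\qquad a_\vp-b_t=\tfrac32\alpha U_\vp,\qquad\lambda'b+2\lambda b_t=\beta U_\vp,\\
aU_\vp+bU_t+2Ub_t=0.
\end{gather*}
The first line gives $a=\gamma+\operatorname{Re}(\psi e^{i\vp})$ and
$b=\operatorname{Re}(i\psi'e^{i\vp})$, where $\gamma$ is a constant and
\begin{equation}\label{c1}
\psi''=\psi-\tfrac32\alpha W,\qquad\lambda'\psi'+2\lambda\psi''=\beta W.
\end{equation}
The harmonics $2,1,0$ of the last equation then give
\begin{equation}\label{c2}
\psi'W'+(2\psi''+\psi)W=0,\qquad\psi'U_0'+2\psi''U_0=-\gamma W,\qquad
\operatorname{Im}(\psi'\overline W)'=0.
\end{equation}
By (\ref{poles}) and (\ref{c1}), $\psi=\psi^\pm r^{-1}+O(r)$ at the poles.

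\emph{First integrals.} Put $\chi=W\psi'^2$ and choose $\zeta$ with $\zeta'=W\psi'$. At
the poles $\chi\to0$ and $\zeta$ has finite limits. The equations above imply
\[
(\psi^2-\psi'^2)'=3\alpha\zeta',\qquad(\chi\psi)'=(\psi'^2-\psi^2)\zeta',\qquad
(\chi^2)'=-2\chi\psi\zeta',
\]
together with $(\lambda\psi'^2)'=\beta\zeta'$ and $(U_0\psi'^2)'=-\gamma\zeta'$. Hence
there are a polynomial $f=\alpha\zeta^3+\dots$ and affine functions
$\ell=\beta\zeta+\const$, $\ell_0=-\gamma\zeta+\const$ such that, for all $t$,
\begin{equation}\label{c3}
\chi^2=f,\quad2\chi\psi=-f_\zeta,\quad2(\psi^2-\psi'^2)=f_{\zeta\zeta},\quad
\lambda\psi'^2=\ell,\quad U_0\psi'^2=\ell_0 .
\end{equation}
The function $\chi$ is not identically zero. Otherwise on the open set $W\ne0$ we would
have $\psi'=0$, then $\psi=0$ by (\ref{c2}), and $\alpha=\beta=0$ by (\ref{c1}).

\emph{Zeros.} We claim that $\psi$ and $\psi'$ have no common zero and that
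$\psi^\pm\ne0$. If this fails, $f$ has a triple root, which we place at $\zeta=0$. Where
$\chi\ne0$ we then have $\psi^2=\frac94\alpha\zeta$ and $\psi'^2=-\frac34\alpha\zeta$.
So $\psi'/\psi$ is imaginary, and $|\psi|$, $|\zeta|$, $|\chi|$ are constant on each
component of $\{\chi\ne0\}$. This is impossible, because $\chi\to0$ at the ends of the
component.

Next, $W$ has no zeros. Indeed, consider a boundary point of its zero set. If
$\psi'\ne0$ there, the first equation in (\ref{c2}) gives $W\equiv0$ nearby. If
$\psi'=0$ there, (\ref{c1}) gives $\psi''=\psi=0$. Both are excluded. Finally, at a zero
of $\psi'$ we have $2\psi''=-\psi\ne0$ by (\ref{c2}), so such zeros are simple.

\emph{Reality.} The constant $\operatorname{Im}(\psi'\overline W)$ is $O(r^2)$, hence
zero. Multiplying the second equation in (\ref{c1}) by $\overline{\psi'}$, we see that
$\psi''/\psi'$ is real. So the argument of $W$ is locally constant away from isolated
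points, and hence constant. After a shift of $\vp$ we have $W>0$, and $\psi$, $\zeta$,
$f$, $\ell$, $\ell_0$ may be taken real. Where $\psi'\ne0$, formulae (\ref{c3}) give the
normal form of \cite{Va1},
\begin{equation}\label{c4}
H=\frac1\ell\Bigl(fp_\zeta^2+\frac{f_\zeta^2-2ff_{\zeta\zeta}}{4f}\,p^2
+\sqrt f\cos\vp+\ell_0\Bigr).
\end{equation}
Since $\psi^2=f_\zeta^2/4f$ is unbounded at the poles, the limits of $\zeta$ are simple
roots of $f$. At these roots $\ell=\lambda^\pm(\psi^\pm)^2>0$.

\emph{Two cases.} If $\psi'$ has no zeros, $\zeta$ runs monotonically between two simple
roots of $f$. An affine change $\zeta\mapsto x_3$ sends them to $\pm1$. Then $f$ and
$\ell$ are positive multiples of $(1-x_3^2)(1+\ve x_3)$ and $1+\delta x_3$, with
$|\ve|,|\delta|<1$. Since $J^2=(1-x_3^2)p_{x_3}^2+p^2/(1-x_3^2)$, (\ref{c4}) becomes
(\ref{H3}).

If $\psi'$ vanishes somewhere, then by (\ref{c3}) the corresponding value of $\zeta$ is
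a double root of $f$ and a root of $\ell$ and $\ell_0$. After an affine change,
$f\propto\zeta^2(1-\zeta)$ and $\ell,\ell_0\propto\zeta$. All critical values of $\zeta$
are zero, so $\zeta$ has only one critical point, which is non-degenerate. Thus
$\zeta=x_3^2$ with a smooth coordinate $x_3\in(-1,1)$, and (\ref{c4}) becomes (\ref{GC}).

\emph{Converse.} A symmetric potential has the integral $p$, and (\ref{GC}) has the
classical integral $2(J_1^2+J_2^2)J_3-cx_3J_1$. For $f=(1-\zeta^2)(1+\ve\zeta)$ the
function $g=f_\zeta^2-2ff_{\zeta\zeta}$ is positive at $\zeta=\pm1$ and has derivative
$12\ve f$, so it is positive on $[-1,1]$. Put $dt=\sqrt g\,d\zeta/2f$ and
$\psi=-f_\zeta/2\sqrt f$. Then $\psi'^2=g/4f$, and (\ref{c3}) holds with
$W=\sqrt f/\psi'^2$. Differentiation returns (\ref{c1}) and (\ref{c2}). Up to sign and a
rescaling of the potential, the resulting integral is (\ref{F3}).
\end{proof}

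\section{Systems with a quartic integral}

\begin{theorem}\label{T3}
The Hamiltonian $H$ has an additional integral of degree at most four if and only if it
is listed in Theorem \ref{T2}, or it is the top (\ref{KC}), or
\begin{multline}\label{H4}
H=\frac1{1+\delta\mu}\Bigl[(1-\ve\mu)J^2+\ve x_3^2J_3^2
+x_3\sqrt{1-\ve\mu}\,(c_1x_1+c_2x_2)\\
+c_3(1+\ve-2\ve\mu)(x_1^2-x_2^2)+d\mu\Bigr],
\end{multline}
where $\mu=x_1^2+x_2^2$, $\ve<1$, $\delta>-1$ and $c_1,c_2,c_3,d\in\mathbb R$.
\end{theorem}

Potentials with these harmonics are the ones postulated in \cite{YE}. The proof has four
steps.

\medskip\noindent\emph{Step 1: the equations.}
By Theorems \ref{T1} and \ref{T2} we may assume that $V$ depends on $\vp$ and that
\begin{equation}\label{F4}
F=\alpha p^4+(\beta H+Q)p^2+R\,pp_t+SH+T,\qquad(\alpha,\beta)\ne(0,0),
\end{equation}
where $U,Q,R,S$ contain only the harmonics $|k|\le2$. By (\ref{flow}), $\dot F=0$ is
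equivalent to
\begin{gather*}
Q_t+R_\vp=0,\quad Q_\vp-R_t=2\alpha U_\vp,\quad S_t=0,\quad
\lambda R_t+\tfrac12\lambda'R+S_\vp=\beta U_\vp,\\
T_\vp=QU_\vp+UR_t+\tfrac12RU_t,\qquad T_t=\tfrac12RU_\vp .
\end{gather*}
The first line gives
\[
Q=\gamma+\sum_{k\ne0}q_ke^{ik\vp},\qquad R=\sum_{k\ne0}\frac ik\,q_k'e^{ik\vp},\qquad
S=\sum_ks_ke^{ik\vp}
\]
with constants $\gamma,s_k$. In the notation $L_q[W]=q''W+\frac12q'W'$, the rest of that
line reads
\begin{equation}\label{q1}
q_k''=k^2(q_k-2\alpha W_k),\qquad L_{q_k}[\lambda]=k^2(\beta W_k-s_k),\qquad k=1,2.
\end{equation}
For $T=\sum T_me^{im\vp}$ the second line reads
\begin{equation}\label{q2}
mT_m=m\gamma W_m+\sum\Bigl(l\,q_kW_l+\frac1kL_{q_k}[W_l]\Bigr),\qquad
T_m'=-\sum\frac l{2k}\,q_k'W_l,
\end{equation}
with sums over $k+l=m$, $k\ne0$. By (\ref{poles}) and (\ref{q1}),
\[
q_k=a_k^\pm r^{-k}+O(r^k),\qquad s_1=0,\qquad\lambda^\pm a_2^\pm=-2s_2 .
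\]
We shall use the following fact.
\begin{quote}
$(*)$ A solution of (\ref{q1}) with $s_k=0$ and $a_k^\pm=0$ is zero.
\end{quote}
For $\beta\ne0$ this is Lemma \ref{L2}, since
$(\beta+2\alpha\lambda)q_k''+\alpha\lambda'q_k'=k^2\beta q_k$. For $\beta=0$ the constant
$\lambda q_k'^2$ vanishes, so again $q_k=0$. In both cases $W_k=0$ follows.

\medskip\noindent\emph{Step 2: the metric.}
Let $k\in\{1,2\}$ be the highest harmonic of $U$, and put $q=q_k$, $W=W_k$,
$\zeta=-2T_{2k}$. If $k=1$, then $q_2=s_2=0$ by (\ref{first}) and Lemma \ref{L1}.
Equations (\ref{q2}) with $m=2k$ are
\[
\zeta'=q'W,\qquad L_q[W]+k^2(qW+\zeta)=0 .
\]
In particular $\zeta=O(r^2)$ at both poles. Together with (\ref{q1}) they have the first
integrals
\begin{equation}\label{q3}
\begin{gathered}
q'^2-k^2(q^2-4\alpha\zeta)=C_1,\qquad\lambda q'^2-2k^2(\beta\zeta-s_kq)=C_2,\\
Wq'^2+2k^2q\zeta=C_3 .
\end{gathered}
\end{equation}
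We may shift $\vp$ and multiply $V$, $F$, $H$ by constants. We claim that after this
there are a smooth real function $u$, with a first zero $t_0$, and a function $\mu$ such
that, wherever $u\ne0$,
\begin{equation}\label{q4}
\mu u=(1-\mu)(1-\ve\mu),\qquad u'^2=4u\Pi,\qquad\lambda\Pi=1+\delta\mu .
\end{equation}
Here $\Pi=(1-\ve\mu^2)/\mu$, $\ve=2\alpha$ and $\delta=2\beta$. Moreover $u\to+\infty$
and $\mu\to0$ at the poles, and $\mu\to1$ at $t_0$.

Let $k=1$. The limits at the poles give $C_3=0$ and $C_2=\lambda^\pm(a_1^\pm)^2$, and
$C_2\ne0$ by $(*)$. Shift $\vp$ so that both $a_1^\pm$ are real. Applying $(*)$ to the
imaginary parts, we see that $q,W,\zeta$ are real. At a zero of $\zeta$ we have
$\lambda q'^2=C_2\ne0$, and $\zeta$ solves the linear equation $q'\zeta'=-2q\zeta$. So
the zero set of $\zeta$ is open and closed, and it is empty because $W\not\equiv0$. By
(\ref{q3}), $C_4=\zeta(q^2-2\alpha\zeta+C_1)$ is constant, and near the poles we see
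that it is non-zero and has the sign of $\zeta$. At an extremum of $\zeta$ we have
$q=0$. Let $t_0$ be the first zero of $q$, and rescale so that $\zeta(t_0)=C_4=C_2=1$.
Then $C_1=1+\ve$, and (\ref{q4}) holds with $u=q^2$, $\mu=\zeta$.

Let $k=2$. By $(*)$ we have $s_2\ne0$. Shift $\vp$ so that $s_2<0$. Then $q,W,\zeta$ are
real by $(*)$, and $q\to+\infty$ at both poles. Let $t_0$ be the first critical point of
$q$, and let $q_*,\zeta_*,w$ be the values of $q,\zeta,W$ there. For $u=q-q_*$ and
$v=\zeta-\zeta_*$, (\ref{q3}) becomes
\begin{gather*}
u'^2=4(u^2+2q_*u-4\alpha v),\qquad\lambda u'^2=8(\beta v-s_2u),\\
Wu'^2=-8(uv+q_*v+\zeta_*u).
\end{gather*}
It follows that $u^2(v+\zeta_*)+2q_*uv-2\alpha v^2$ has zero derivative, and so it
vanishes. For $\mu=v/u$ we obtain
\begin{equation}\label{q5}
\mu(u+2q_*-2\alpha\mu)=-\zeta_*,\qquad
\frac{u'^2}{4u}=u+2q_*-4\alpha\mu=\frac{2(\beta\mu-s_2)}\lambda .
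\end{equation}
Here $\mu\to0$ at the poles. By l'H\^opital's rule, $\mu\to w$ as $t\to t_0$ from any
side on which $u'\ne0$.

Suppose that $\zeta_*=0$. Then $\mu=0$ near $t=-\infty$. While $\mu=0$ we have
$u+2q_*=-2s_2/\lambda>0$, so by (\ref{q5}) $\mu$ cannot leave zero. Thus $\mu=0$ up to
$t_0$, where $u''=4q_*>0$. Consequently $\mu$ is continuous at $t_0$ and remains zero
afterwards, while $u'^2=4u(u+2q_*)$ keeps $u$ increasing. This gives $W\equiv0$, a
contradiction. So $\zeta_*\ne0$, and by (\ref{q5}) $w\ne0$ has the sign of $-\zeta_*$.
Rescale so that $w=1$, $\zeta_*=-1$, $s_2=-\frac12$. Then $2q_*=1+\ve$, and (\ref{q5})
is (\ref{q4}). The claim is proved.

On $(-\infty,t_0)$ we have $u>0$, so $\mu$ takes exactly the values in $(0,1)$, and
$\ve\le1$. From (\ref{q4}) we get
\[
\mu'^2=\frac{4\mu^2(1-\mu)(1-\ve\mu)}{1-\ve\mu^2}.
\]
The right side has a simple zero at $\mu=1$, also when $\ve=1$. Hence $u$ vanishes at
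$t_0$ to order two if $\ve<1$, and to order four if $\ve=1$. Just after $t_0$ we
therefore have $u>0$ and $u'>0$. So $\Pi>0$ and $\mu<1$ there, and the same equation
carries $\mu$ back to zero. Thus $\mu=1-x_3^2$, where $x_3\in(-1,1)$ is a smooth
coordinate with $x_3'^2=\mu(1-\ve\mu)/\Pi$, and
\[
K=\frac{(1-\ve\mu)J^2+\ve x_3^2J_3^2}{1+\delta\mu}.
\]
Since $\lambda$ is finite and positive, either $\ve<1$ and $\delta>-1$, or $\ve=1$ and
$\delta=-1$. These are the kinetic energies in (\ref{H4}) and (\ref{KC}).

Put $\psi=x_3\sqrt{(1-\ve\mu)/\mu}$ if $\ve<1$, and $\psi=x_3^2/\sqrt\mu$ if $\ve=1$.
Then $\psi^2=u$ and $\psi'^2=\Pi$. We use $\psi$ as the independent variable, on each
hemisphere separately if $\ve=1$. With $b=(1+\ve)/2$ one has
\begin{equation}\label{q6}
\begin{gathered}
\Pi=\psi^2+2b-2\ve\mu,\qquad\mu\Pi=2-\mu(\psi^2+2b),\qquad\Pi\mu_\psi=-2\psi\mu,\\
L_q[W]=q_{\psi\psi}\,\Pi W+\tfrac12q_\psi(\Pi W)_\psi .
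\end{gathered}
\end{equation}
As $W=d\zeta/dq$, the pair $(q,W)$ is $\pm(\psi,w_1)$ if $k=1$, and $(\psi^2+b,w_2)$ if
$k=2$, where
\begin{equation}\label{q7}
w_1=\mu_\psi=-\frac{2\psi\mu}\Pi,\qquad
w_2=\mu+\tfrac12\psi\mu_\psi=\frac{\mu(1+\ve-2\ve\mu)}\Pi .
\end{equation}

\medskip\noindent\emph{Step 3: the lower harmonics.}
Let $k=2$, and now write $(q,W)$ for $(q_1,W_1)$. We show that this pair is a multiple
of $(\psi,w_1)$. Put
\[
g=q_\psi,\quad h=\frac{W-\mu_\psi g}{2(1+\delta\mu)},\quad
\Sigma=\delta(\psi^2+2b)+2\ve,\quad Z=\psi^2+2b+2\delta .
\]
Equations (\ref{q1}) become $g_\psi=\delta h$ and $q-\psi g=\Sigma h$. Hence
$\Sigma h_\psi=-3\delta\psi h$, and $\Sigma^3h^2$ is constant. We must prove that
$h\equiv0$. This is clear if $\Sigma$ has a zero. It is also clear if $\ve=1$, since then
$\Sigma=-\psi^2$ and $\Sigma h=q-\psi q'/\psi'$ is bounded near the equator.

Suppose, then, that $\ve<1$, that $\Sigma$ has no zeros, and that $h\ne0$. From
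(\ref{q6}),
\begin{gather*}
\Pi w_2=2-2\mu q_2,\qquad\Pi W=-2\psi\mu g+2(Z-\mu\Sigma)h,\\
\tfrac12(\Pi W)_\psi=-(\mu+\psi\mu_\psi)g+(2\psi-\mu_\psi\Sigma)h+Zh_\psi .
\end{gather*}
These formulae give
\begin{align*}
Y_1&:=2qw_2+\tfrac12L_{q_2}[W]=-\psi\mu g+2(Z+\psi^2)h+\psi Zh_\psi,\\
Y_2&:=q_2W+L_q[w_2]=-2\psi\mu g+(Z+\psi^2)h,\\
Y_3&:=qW+L_q[W]=-\mu g^2+4\psi gh+Zgh_\psi+2(\Sigma+\delta Z)h^2 .
\end{align*}
For $m=3$, (\ref{q2}) reads $3T_3=Y_1+Y_2$ and $(T_3)_\psi=-gw_2-\frac12\psi W$. Put
$\Delta=\delta^2-\ve$, so that $\delta Z=\Sigma+2\Delta$. The first equation gives
$T_3=-\psi\mu g+(Z-2\Delta\psi^2/\Sigma)h$, and then
\[
0=(T_3)_\psi+gw_2+\tfrac12\psi W=-10\,\Delta\,\psi h\,\Sigma(0)/\Sigma^2 .
\]
So $\ve=\delta^2$. Then $\delta\ne0$, $\Sigma=\delta Z$ and $Z=\psi^2+(1+\delta)^2$. In
the variable $y=\psi/\sqrt Z$ we get
\[
g=g_0+g_1y,\qquad\delta h=g_1y_\psi,\qquad g_1\ne0,
\]
with constants $g_0,g_1$. Note that $\psi y_\psi=y(1-y^2)$ and $Zy_\psi^2=(1-y^2)^2$.

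Put $X=\Pi W_0$. For $m=2$, (\ref{q2}) reads
\begin{equation}\label{q8}
2T_2=Y_3+2\gamma w_2+X+\tfrac12\psi X_\psi,\qquad
2(T_2)_\psi=-gW=-(\mu g^2)_\psi-2gh .
\end{equation}
Eliminating $T_2$, we find
\[
X+\tfrac12\psi X_\psi+2\gamma w_2
=\const-\delta^{-1}\bigl(g_0g_1(3y-y^3)+3g_1^2(1-y^2)^2\bigr).
\]
The solutions regular at $\psi=0$ are
$X=\const-2\gamma\mu+\delta^{-1}(3g_1^2y^2-2g_0g_1y)$.

For $m=1$, (\ref{q2}) reads $T_1=\gamma W+L_q[W_0]+\overline{Y_1}-\overline{Y_2}$ and
$T_1'=-\overline{T_3'}$. Since $Y_1-Y_2+T_3=2(1+\delta)^2h$, the function
\[
\gamma W+\delta hX+\tfrac12gX_\psi+2(1+\delta)^2\,\overline h
=y_\psi\bigl(\const+6\delta^{-1}g_1^3y^2\bigr)
\]
is constant. It tends to zero at the poles, so $g_1=0$. This contradiction proves that
$h\equiv0$. Hence $(q_1,W_1)=a(\psi,w_1)$ with $a\in\mathbb C$. If $\ve=1$, smoothness
of $q_1$ makes $a$ the same on both hemispheres.

It remains to find $X=\Pi W_0$. If $k=2$, then (\ref{q8}) with $h=0$ gives
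$X+\frac12\psi X_\psi+2\gamma w_2=\const$. If $k=1$, then (\ref{q2}) with $m=1$ gives
$\frac12X_\psi+\gamma w_1=\const$. Since $X$ is bounded, in both cases
\[
X=d_0-2\gamma\mu
\]
with a constant $d_0$. If $\ve=1$, then $X$ must vanish at the equator, so $W_0/\lambda$
is constant. Dividing $W_0$ and (\ref{q7}) by $\lambda=(1+\delta\mu)/\Pi$, we obtain the
potentials in (\ref{H4}) and (\ref{KC}).

\medskip\noindent\emph{Step 4: the converse.}
Take $\alpha=\ve/2$ and $\beta=\delta/2$. These are not both zero, because the metric is
not round. For $a\in\mathbb C$ and $a_2,d_0,\gamma\in\mathbb R$ put
\begin{gather*}
q_1=a\psi,\quad W_1=aw_1,\quad q_2=a_2(\psi^2+b),\quad W_2=a_2w_2,\\
s_0=s_1=0,\quad s_2=-a_2/2,\quad W_0=(d_0-2\gamma\mu)/\Pi,
\end{gather*}
with $d_0=2\gamma$ if $\ve=1$. By (\ref{q6}), $\psi''=\psi-\ve w_1$ and
\begin{align*}
L_\psi[w_1]&=-\mu-\psi\mu_\psi,&L_{\psi^2}[w_1]&=-6\psi\mu-2\psi^2\mu_\psi,\\
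L_\psi[w_2]&=-2\psi\mu-(\psi^2+b)\mu_\psi,&L_{\psi^2}[w_2]&=4-4\psi^2\mu-4(\psi^2+b)w_2,\\
L_\psi[1/\Pi]&=0,&L_{\psi^2}[1/\Pi]&=2,\\
L_\psi[\mu/\Pi]&=\tfrac12w_1,&L_{\psi^2}[\mu/\Pi]&=2w_2 .
\end{align*}
Substitution shows that (\ref{q1}) holds, and that (\ref{q2}) holds with
\begin{gather*}
T_4=\tfrac12a_2^2(1-\psi^2\mu),\qquad T_3=-aa_2\psi\mu,\qquad
T_2=\tfrac12(a_2d_0-a^2\mu),\\
T_1=\bar a\,a_2\psi\mu,\qquad T_0=(|a|^2+a_2^2\psi^2)\mu .
\end{gather*}
So (\ref{F4}) is an integral outside the poles. It extends smoothly to every non-zero
covector at a pole, because the flow moves such a covector off the pole. The
coefficients of a polynomial are determined by its values at finitely many non-zero
covectors, so $F$ is smooth on $T^*S^2$. Theorem \ref{T3} is proved. \qed

\section{Summary}

On a sphere of revolution with a non-closed geodesic, a polynomial integral of any
degree allows only finitely many harmonics in the potential. For cubic integrals, the
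form of the potential used in \cite{Ts1,Se1,Va1} is therefore necessary. The
non-symmetric systems with an integral of degree at most four are exactly (\ref{GC}),
(\ref{KC}), (\ref{H3}) and (\ref{H4}). They are real-analytic, although only smoothness
was assumed.

Theorem \ref{T2} needs Lemma \ref{L1} only in degrees at most three. A non-round Zoll
metric of revolution has no further quadratic integral \cite{Ki}, and those with a
further cubic integral form an explicit two-parameter family \cite[Theorem 1]{DMPS}.
Hence Theorem \ref{T2} holds for every metric of revolution other than the round one and
the members of that family. We have not treated these exceptional metrics. For $n\ge5$,
Theorem \ref{T1} reduces the classification to a finite system of ordinary differential
equations, which we have not solved.

\end{document}
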